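\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{mthm}{Theorem}
\renewcommand\themthm{\Alph{mthm}}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Zen}{\mathrm{Z}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\zsp}{\mathbf{0}}
\newcommand{\one}{\{e\}}
\newcommand{\met}{\langle\cdot,\cdot\rangle}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
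\newcommand{\frj}{\mathfrak{j}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frr}{\mathfrak{r}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\zen}{\mathfrak{z}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Homogeneous spaces of finite volume]{An elementary approach to simply connected indefinite homogeneous spaces of finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 53C50; Secondary 53C30, 57S20}

\begin{abstract}
Let $G$ be the identity component of the isometry group of a simply
connected pseudo-Riemannian homogeneous space $M$ of finite volume.
By a theorem of Baues, Globke and Zeghib, the solvable radical of $G$ is
abelian, and its Levi factor is compact and transitive on $M$.
We give a short proof that uses only Poincar\'e recurrence and basic Lie
theory. We also obtain their description of the stabilizer, with a
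correction by a finite covering that a Berger sphere shows to be necessary,
and the compactness of the isometry group for metric index at most two.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction and main results}
\label{sec:intro}

This note concerns the isometry groups of simply connected
pseudo-Riemannian homogeneous spaces of finite volume.
In Lorentzian signature, the isometry group of any compact simply connected
analytic manifold is compact, by a theorem of D'Ambra \cite{dambra}.
In higher index this fails even for homogeneous spaces.
Baues, Globke and Zeghib gave examples, and described the groups that can
occur, in \cite{BGZ1}, a paper later incorporated into \cite{BGZ2}.

Our aim is a short and self-contained proof of their structure theorem
\cite[Theorem A]{BGZ1}:

\begin{mthm}\label{mthm:structure}
Suppose the pseudo-Riemannian homogeneous space $M$ is connected, simply
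connected and of finite volume. Write $M=G/H$ with $G=\Iso(M)^\circ$.
Let $R$ be the solvable radical of $G$ and $K$ a Levi subgroup. Then:
\begin{enumerate}
\item
The space $M$ is compact.
\item
The group $K$ is compact, and it is transitive on $M$.
\item
The radical $R$ is abelian, with maximal compact subgroup $A=\Zen(G)^\circ$,
and $R=A\times V$ for a $K$-invariant subgroup $V\cong\RR^n$ with
$V^K=\zsp$.
\item
The stabilizer $H$ is connected, $H\cap K$ is normal in $H$, and
$H=(H\cap K)E$ for a subgroup
\[
E=\{\phi(d)\pi(d)\mid d\in D\}
\]
that meets $H\cap K$ in a finite group.
Here $\pi:D\to R$ is a finite covering of connected Lie groups, and
$\phi:D\to K$ is a homomorphism that is injective on $\pi^{-1}(A)$, and
non-trivial if $\dim R>0$.
In addition, whichever of the following one prefers can be arranged:
\begin{enumerate}
\item[(a)] $E$ is normal, and even central, in $H$.
\item[(b)] $D=R$ and $\pi=\mathrm{id}$, so that $E$ is the graph of
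$\phi:R\to K$.
\end{enumerate}
\end{enumerate}
\end{mthm}

This differs from the statement in \cite{BGZ1,BGZ2} in one respect.
There, (a) and (b) are asserted for the same subgroup $E$. That is false in
general: Example \ref{ex:berger} shows that it fails for a five-dimensional
Berger sphere.
For every $M$ for which (a) and (b) can hold together, our construction does
give both, see the remark after Proposition \ref{prop:stabilizer}.

The proof in \cite{BGZ1} rests on the structure theory of nil-invariant
bilinear forms, namely the invariance theorem \cite[Theorem A]{BGZ2}, which
extends the solvable case due to Baues and Globke \cite{BG}, and the
description of the kernel of such a form in \cite[Corollary C]{BGZ2}.
It then applies density and compactness theorems of Mostow
(see \cite{mostow}), Montgomery's transitivity theorem \cite{montgomery},
and the structure theory of compact homogeneous spaces with finite
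fundamental group.
More recently, Zeghib \cite[Section 4.1]{zeghib} sketched a direct argument
for one part of the theorem, the compactness of $K$, assuming that $M$ is
compact.

We use none of these results. Instead, we work with the ideal $\fru$
spanned by the $\ad$-nilpotent elements of the Lie algebra of $G$.
In Section \ref{sec:form}, recurrence and a short computation show
that the stabilizer centralizes $\fru$.
Section \ref{sec:levi} starts from the observation that a simply connected
quotient of a transitive volume-preserving group is compact and semisimple
as soon as the stabilizer maps trivially to it.
We apply this twice. Applied to the centralizer of $\fru$, it shows that $R$
is abelian and commutes with $H$, and that $K$ is compact.
Then $R$ also acts on $G/H$ from the right, and a second application, to the
direct product $K\times R$, shows that $K$ is transitive.
Compactness of $M$ is thus a consequence of the transitivity of $K$, whereas
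in \cite{BGZ1} it is a prerequisite.
The same action of $K\times R$ yields the structure of $H$ in Section
\ref{sec:stabilizer}.

A little linear algebra then recovers \cite[Theorem B]{BGZ1}, without the
theory of metric Lie algebras of small index:

\begin{mthm}\label{mthm:index2}
If $M$ is as in Theorem \ref{mthm:structure} and its metric has index at
most two, then the full isometry group $\Iso(M)$ is compact.
\end{mthm}

\subsection*{Notations and conventions}

Throughout, $M$, $G$, $H$, $K$, $R$ are as in Theorem \ref{mthm:structure},
so that $G=KR$, and $o\in M$ is the base point, with stabilizer $H$.
Lie algebras are denoted by the corresponding German letters.
We write $L^\circ$ for the identity component of a Lie group $L$, $\Zen(L)$
and $\zen(\frl)$ for centers, and $V^K$ for the $K$-fixed vectors in a module
$V$. A semisimple Lie algebra is of \emph{compact type} if its Killing form
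is definite; the zero algebra is included.
The \emph{index} of the metric is the largest dimension of a totally isotropic
subspace of $\mathrm{T}_oM$.

If a connected Lie group $L$ acts transitively on $M$, then its stabilizer
$L_o$ is connected, because $L/L_o^\circ\to M$ is a covering.

The orbit map of a frame embeds $\Iso(M)$ as a closed submanifold of the
frame bundle of $M$ (see \cite[Chapter I, Theorem 3.2]{kobayashi}).
We use two familiar consequences:
\begin{enumerate}
\item[(I1)]
The isotropy representation is faithful: if $z\in\frh$ and
$[z,\frg]\subseteq\frh$, then $z=0$.
\item[(I2)]
If $M$ is compact, then every closed subgroup of $\Iso(M)$ that preserves a
Riemannian metric is compact.
\end{enumerate}
For textbook facts on Lie groups we refer to \cite{knapp}.


\section{The induced bilinear form}
\label{sec:form}

Each $x\in\frg$ defines a Killing field $p\mapsto x_p$ on $M$. If $\g$ is the
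metric of $M$, put $\langle x,y\rangle_p=\g_p(x_p,y_p)$. Since $G$ acts by
isometries,
\begin{equation}
\langle x,y\rangle_{gp}=\langle\Ad(g)^{-1}x,\Ad(g)^{-1}y\rangle_p
\quad\text{for all } g\in G.
\label{eq:equivariant}
\end{equation}
We abbreviate $\met=\met_o$. The kernel of this form is $\frh$, and
$\ad(h)$ is skew for all $h\in\frh$ by \eqref{eq:equivariant}.

Let
\[
\fru=\mathrm{span}\{u\in\frg\mid \ad(u)\text{ is nilpotent}\}.
\]
This subspace is invariant under $\Ad(G)$, so it is an ideal. It contains
every nilpotent ideal of $\frg$.

The next lemma is the easy part of the nil-invariance established in
\cite{BG,BGZ2}. Arguments of this kind are well known, compare Adams and
Stuck \cite[\S 4]{AS} and Zeghib \cite[Section 4.1]{zeghib}.

\begin{lem}\label{lem:skew}
For every $u\in\fru$, the operator $\ad(u)$ is skew for $\met$.
\end{lem}
\begin{proof}
By linearity we may assume that $\ad(u)$ is nilpotent. Fix $x,y\in\frg$.
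By \eqref{eq:equivariant}, the function
$f_p(t)=\langle x,y\rangle_{\exp(tu)p}$ is a polynomial in $t$ for each
$p\in M$. As the volume is finite, the Poincar\'e recurrence theorem gives,
for almost every $p$, a sequence $t_i\to\infty$ with $\exp(t_iu)p\to p$.
Then $f_p(t_i)\to f_p(0)$, so $f_p$ is constant. Such points $p$ are dense,
hence $f_o$ is constant by continuity. The equation $f_o'(0)=0$ is the claim.
\end{proof}

\begin{prop}\label{prop:commute}
$[\frh,\fru]=\zsp$.
\end{prop}
\begin{proof}
Skew operators preserve the kernel of the form, so
$[\fru,\frh]\subseteq\frh$.
Let $h\in\frh$ and $u\in\fru$. Since $\fru$ is an ideal,
$[h,[u,\frg]]\subseteq[\frh,\fru]\subseteq\frh$.
As $\ad(u)$ and $\ad(h)$ are both skew, it follows that
\[
\langle[u,[h,x]],y\rangle=\langle x,[h,[u,y]]\rangle=0
\quad\text{for all } x,y\in\frg.
\]
So $[u,[h,\frg]]\subseteq\frh$ as well. By the Jacobi identity, the element
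$z=[h,u]$ of $\frh$ satisfies $[z,\frg]\subseteq\frh$. Hence $z=0$ by (I1).
\end{proof}

\begin{remark}
Proposition \ref{prop:commute} is a special case of
\cite[Proposition 2.4]{BGZ1}, and the displayed computation corresponds to
\cite[Lemma 2.5]{BGZ1}. In that paper the statement comes after the
structure theory and depends on it. Restricting it to $\fru$ and concluding
with (I1) lets us prove it first, and it then replaces that theory.
\end{remark}


\section{Solvable radical and Levi factor}
\label{sec:levi}

The finite volume and the simple connectivity of $M$ are combined in a
standard Haar measure argument.

\begin{lem}\label{lem:haar}
Let a connected Lie group $L$ act transitively on $M$, preserving the volume.
If an ideal $\frj$ of $\frl$ contains the stabilizer subalgebra $\frl_o$,
then $\frl/\frj$ is semisimple of compact type.
\end{lem}
\begin{proof}
We may replace $L$ by its universal cover. Then $L$ maps onto the simply
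connected Lie group $Q$ with Lie algebra $\frl/\frj$. The stabilizer $L_o$ is
connected, so it lies in the kernel, and we obtain an equivariant map
$M=L/L_o\to Q$. It pushes the volume forward to a finite Haar measure on $Q$.
Therefore $Q$ is compact, and a compact simply connected Lie group is
semisimple.
\end{proof}

\begin{prop}\label{prop:abelian}
The radical $R$ is abelian and commutes with $H$, and $K$ is compact.
\end{prop}
\begin{proof}
The centralizer $\frj$ of $\fru$ in $\frg$ is an ideal, and it contains
$\frh$ by Proposition \ref{prop:commute}. By Lemma \ref{lem:haar},
$\frg/\frj$ is semisimple of compact type. In particular
$\frr\subseteq\frj$, that is, $[\frr,\fru]=\zsp$.

The ideal $[\frr,\frr]$ is nilpotent by Lie's theorem, so it lies in $\fru$,
and $[\frr,[\frr,\frr]]=\zsp$. Thus $\frr$ is itself a nilpotent ideal, and
$\frr\subseteq\fru$. This gives $[\frr,\frr]=\zsp$ and $[\frh,\frr]=\zsp$.
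The first two claims follow, as $R$ and $H$ are connected.

If $\frk$ were not of compact type, its restricted root decomposition would
provide $a,u\in\frk$ with $[a,u]=u\neq0$. Then $\ad(u)$ is nilpotent on
$\frg$, because $[\ad(a),\ad(u)^m]=m\,\ad(u)^m$ for all $m$. So $u\in\fru$,
and $\ad(a)$ has the eigenvalue $1$ on $\fru$.
But $\frg$ acts on $\fru$ through the algebra $\frg/\frj$ of compact type,
hence with purely imaginary eigenvalues.
Therefore $\frk$ is of compact type, and $K$ is compact by Weyl's theorem.
\end{proof}

Since $R$ is abelian and commutes with $H$, the \emph{direct} product
$L=K\times R$ acts on $M=G/H$ by
\begin{equation}
(k,r)\cdot gH=kgrH.
\label{eq:action}
\end{equation}
This action is transitive, as $G=KR$.

\begin{prop}\label{prop:transitive}
The group $K$ is transitive on $M$. In particular, $M$ is compact.
\end{prop}
\begin{proof}
The diffeomorphism $gH\mapsto grH$ commutes with the transitive group $G$, so
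it multiplies the volume density by a constant. This constant is $1$, since
the total volume is finite. So Lemma \ref{lem:haar} applies to the action
\eqref{eq:action}.
The subspace $\frk+\frl_o$ contains $[\frl,\frl]=\frk$, so it is an ideal of
$\frl$ with abelian quotient. By the lemma this quotient is also semisimple,
hence zero. Thus the orbit $Ko$ is open. It is compact as well, so $Ko=M$.
\end{proof}

\begin{prop}\label{prop:center}
The group $\Zen(G)^\circ$ is compact, and $R=\Zen(G)^\circ\times V$ for a
$K$-invariant vector group $V$ with $V^K=\zsp$.
\end{prop}
\begin{proof}
Let $x_1,\ldots,x_m$ be a basis of $\frg$, viewed as vector fields on $M$.
They span every tangent space, so $\sum x_i\otimes x_i$ is a positive definite
form on $\mathrm{T}^*M$. The dual Riemannian metric is preserved by $\Zen(G)$,
which is therefore compact by (I2).

By complete reducibility, $\frr=\frr^K\oplus V$ with $V=[\frk,\frr]$ and
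$V^K=\zsp$. As $\frr$ is abelian, $\frr^K=\zen(\frg)$.
The kernel $\Lambda$ of the covering homomorphism $\exp:\frr\to R$ is discrete
and invariant under the connected group $K$, so $\Lambda\subseteq\frr^K$.
Hence $R=(\frr^K/\Lambda)\times V=\Zen(G)^\circ\times V$.
\end{proof}


\section{Stabilizers and isometry groups}
\label{sec:stabilizer}

It remains to describe $H$. Put $H_K=H\cap K$, and let
\[
P=\{(k,r)\in K\times R\mid kr\in H\}
\]
be the stabilizer of $o$ for the action \eqref{eq:action}.
Both are stabilizers in connected transitive groups, so both are connected.
Since $K$ is transitive, the projection $P\to R$ is onto. Its kernel is
$H_K\times\one$, which we identify with $H_K$.

If $(k,r)\in P$, then $k\in HR$ commutes with $R$ by Proposition
\ref{prop:abelian}. Therefore
\[
\mu:P\to H,\quad (k,r)\mapsto kr
\]
is a surjective homomorphism. In particular $[H,H]\subseteq H_K$, and $H_K$
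is normal in $H$. The group $K\cap R$ is compact and discrete, hence finite,
and so is $\ker\mu$.

Let $C=\Zen(P)^\circ$. As $\frk\times\frr$ has an invariant positive definite
scalar product, its subalgebra $\frp$ satisfies
$\frp=[\frp,\frp]\oplus\zen(\frp)$. Since $[\frp,\frp]\subseteq\frk$, the
group $C$ still projects onto $R$.

We shall use that a torus in a connected abelian Lie group is a direct
factor. (Extending a basis of its characters gives a retraction onto it.)
Its application to a maximal torus below is borrowed from the classical
splitting of a compact connected group over its commutator subgroup, due to
Borel, Scheerer and Hofmann, see \cite{HM}.

\begin{prop}\label{prop:stabilizer}
There are $D$, $\pi$, $\phi$, $E$ as in part (4) of Theorem
\ref{mthm:structure} with property (a), and also such data with property (b).
\end{prop}
\begin{proof}
Let $T$ be any torus in $H_K$. Then $B=TC$ is a closed connected abelian
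subgroup of $P$, and it projects onto $R$ with compact kernel $B\cap H_K$.
Write
\[
B=(B\cap H_K)^\circ\times D,
\]
let $\phi:D\to K$ and $\pi:D\to R$ be the two projections, and put
$E=\mu(D)$. Then $\pi$ is a finite covering, whose degree is the number of
components of $B\cap H_K$.

As $\pi$ is onto, $P=H_KD$, and so $H=H_KE$. If $\phi(d)\pi(d)\in K$, then
$\pi(d)$ lies in the finite group $K\cap R$. Hence $H_K\cap E$ is finite.

If $\phi(d)=e$, then $\pi(d)\in H$. Now $H$ contains no non-trivial normal
subgroup of $G$. So $\phi$ can only be trivial if $R$ is. For the same reason
$A\cap H=\one$ for the central subgroup $A=\Zen(G)^\circ$. Since
$d=(\phi(d),\pi(d))$, this shows that $\phi$ is injective on $\pi^{-1}(A)$.

For (a), choose $T=\one$. Then $D\subseteq C$, so $E$ is central in $H$.
For (b), choose a maximal torus $T$ of the compact connected group $H_K$.
It is its own centralizer in $H_K$, so $B\cap H_K=T$. Then $\pi$ is an
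isomorphism, by which we identify $D$ with $R$.
\end{proof}

\begin{remark}
If $H$ has any subgroup $E$ as in part (4) that is both normal and the graph
of some $\phi:R\to K$, then the choice $T=\one$ produces one.
Indeed, for $x\in E$ the commutators of $x$ with elements of $H$ form a
connected subset of the finite group $H_K\cap E$, so $E$ is central.
As $\ker\mu$ is finite, the section $r\mapsto(\phi(r),r)$ then takes values
in $C$. Thus $C\cong(C\cap H_K)\times R$, so $C\cap H_K$ is connected, and
the covering $\pi$ obtained from $T=\one$ has degree one.
\end{remark}

We have now established all parts of the structure theorem.

\begin{thmA}
For a connected, simply connected pseudo-Riemannian homogeneous space $M$ of
finite volume, statements (1) to (4) of Section \ref{sec:intro} hold.
\end{thmA}
\begin{proof}
Propositions \ref{prop:abelian} and \ref{prop:transitive} give (1) and (2).
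Propositions \ref{prop:abelian} and \ref{prop:center} give (3), since a
vector group has no non-trivial compact subgroup.
Part (4) is Proposition \ref{prop:stabilizer} together with the discussion
preceding it.
\end{proof}

For small index, the vector group $V$ vanishes.

\begin{thmB}
If $M$ is as in Theorem \ref{mthm:structure} and its metric has index at
most two, then the full isometry group $\Iso(M)$ is compact.
\end{thmB}
\begin{proof}
View $V$ as the ideal $[\frk,\frr]$ of $\frg$. We saw in the proof of
Proposition \ref{prop:abelian} that $\frr\subseteq\fru$, so Lemma
\ref{lem:skew} gives
\begin{equation}
\langle[v,x],y\rangle=-\langle x,[v,y]\rangle
\quad\text{for } v\in\frr \text{ and } x,y\in\frg.
\label{eq:rskew}
\end{equation}
Taking $y\in\frr$ shows that $V$ is totally isotropic. Its image $W$ in
$\mathrm{T}_oM=\frg/\frh$ therefore has dimension at most two.
By (I1), $V\cap\frh$ embeds in the space of skew endomorphisms of
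$\mathrm{T}_oM$ with image in $W$. This space is isomorphic to
$\bigwedge^2W$, so $\dim(V\cap\frh)\leq1$.

Let $x\in\frg$ be orthogonal to $V$. Then $[x,V]\subseteq V\cap\frh$ by
\eqref{eq:rskew}, so $\ad(x)|_V$ has rank at most one. Its rank is also
even, because $\frg$ acts on $V$ through $\frk$, hence by skew maps for a
definite scalar product. Thus $\ad(x)|_V=0$.
These $x$ form a subspace of codimension $\dim W$, so the semisimple algebra
$\ad(\frg)|_V=\ad(\frk)|_V$ has dimension at most two. It is therefore zero,
and $V=V^K=\zsp$.

Now $\frk=[\frg,\frg]$, so $\Iso(M)$ acts on $\frk$ by automorphisms.
Let $x_1,\ldots,x_m$ be an orthonormal basis for the negative of the Killing
form of $\frk$. The tensor field $\sum x_i\otimes x_i$ is invariant under
$\Iso(M)$, and it is positive definite because $K$ is transitive.
By (I2), $\Iso(M)$ is compact.
\end{proof}

We close with the example which shows that (a) and (b) in Theorem
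\ref{mthm:structure} cannot always be achieved by the same subgroup.

\begin{example}\label{ex:berger}
Let $\g_1$ be the round metric on the unit sphere $M=\mathrm{S}^5\subset\CC^3$,
let $\xi_p=\mathrm{i}p$ be the Hopf field, and put $\eta=\g_1(\xi,\cdot)$.
For $t\neq0,1$ consider the $\UU_3$-invariant Berger metric
\[
\g_t=\g_1+(t-1)\,\eta\otimes\eta.
\]
It is Riemannian for $t>0$ and Lorentzian for $t<0$. Its Ricci operator has
the eigenvalue $4t$ on $\RR\xi$ and $6-2t$ on $\xi^\perp$. (See
\cite[9.70]{besse} for $t>0$. The Ricci operator is rational in $t$, so this
extends to $t<0$.)
These eigenvalues are distinct, so $G$ preserves $\xi$, and hence also $\eta$
and $\g_1$. Thus $G$ consists of orthogonal maps commuting with
$\mathrm{i}$, and
\[
G=\UU_3,\quad K=\SU_3,\quad R=\{z\mathrm{I}_3\mid |z|=1\},\quad
H=\{1\}\times\UU_2.
\]
Suppose that the graph $E$ of a homomorphism $\phi:R\to K$ is a normal
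subgroup of $H$ with $H_K\cap E$ finite. As in the remark above, $E$ is
central in $H$. So
\[
z\,\phi(z\mathrm{I}_3)=\diag(1,w(z),w(z))
\]
for a character $w$ of the unit circle. Taking determinants gives
$z^3=w(z)^2=w(z^2)$, which is absurd for $z=-1$.

The step of \cite{BGZ1} that fails here is the inclusion
$R\cap H\subseteq E$ for the universal covering group, in the proof of
\cite[Proposition 4.5]{BGZ1}. On the universal cover $\RR$ of $R$, the
homomorphism with normal graph is
$s\mapsto\diag(\mathrm{e}^{-\mathrm{i}s},\mathrm{e}^{\mathrm{i}s/2},\mathrm{e}^{\mathrm{i}s/2})$.
It descends to the double cover of $R$, but not to $R$.
\end{example}


\end{document}
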